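\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On sums of stable ideals in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sum of two stable ideals in a separable $C^*$-algebra
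need not be stable. Hence a largest stable ideal need not exist. The same
example is a nonstable split extension of two stable $C^*$-algebras. This
answers questions of R\o rdam. We also determine exactly how stability can
fail. The least $k$ for which $M_k(I)$ is stable is a monotone and
subadditive function of the ideal $I$, and on the sums of finitely many
ideals it obeys no other constraint: every monotone subadditive function is
realized in a type~I algebra, and also in an AH-algebra with stable rank one
and finitely many ideals. In particular, a sum of $n$ stable ideals becomes
stable after tensoring with $M_n$, and $M_{n-1}$ does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra $A$ is stable if $A\cong A\otimes\K$. Hjelmborg and R\o rdam
characterized stability of separable $C^*$-algebras by a local condition,
and deduced that it passes to inductive limits \cite{HR}. Other permanence
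properties fail. Using the characteristic class methods of Villadsen
\cite{Vil}, R\o rdam showed that $M_k(A)$ can be stable while $M_{k-1}(A)$
is not \cite{R97}, and that an extension of $\K$ by a stable $C^*$-algebra
need not be stable \cite{R01}. In \cite[\S6]{R04} he asked whether every
separable $C^*$-algebra has a largest stable ideal, which amounts to asking
whether the sum of two stable ideals is stable. He also asked whether a
\emph{split} extension of two stable $C^*$-algebras is stable.

Positive results have since been obtained under additional hypotheses.
Kucerovsky and Ng showed that the corona factorization property excludes
phenomena of this kind \cite{KN}, and Ortega, Perera, and R\o rdam expressed
that property through comparison in the Cuntz semigroup \cite{OPR}.
Hirshberg, R\o rdam, and Winter proved that a separable $C_0(X)$-algebra
with stable fibers is stable when the Hausdorff space $X$ is
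finite-dimensional \cite{HRW}. As far as we know, the general questions have
remained open.

Here we answer them in the negative, and we find all the constraints that do
hold. Write $\st(A)$ for the least $k\geq1$ such that $M_k(A)$ is stable. We
prove that
\begin{equation}\label{intro-ineq}
\st(A)\leq\st(I)+\st(A/I)
\end{equation}
for every ideal $I$ in a separable $C^*$-algebra $A$. It follows that, for
ideals $I_1,\dots,I_n$, the function $S\mapsto\st(\sum_{i\in S}I_i)$ is
monotone and subadditive. Our main theorem is the converse: every monotone
subadditive function with positive integer values arises in this way.

Our test for stability is the one used in the classification of graph $C^*$-algebras with one
ideal by Eilers and Tomforde \cite{ET}. Their key step
\cite[Proposition~3.10]{ET} makes a corner of an ideal stable by means of a
cycle lying \emph{outside} the ideal, which feeds infinitely many orthogonal
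copies of a projection into it. Stability then makes the relevant extension
full. Our construction resembles the first half of this argument. In our examples, the room that
stabilizes an ideal is supplied by parts of the algebra outside that ideal.
The copies are twisted by line bundles, as in \cite{Vil,R97,R01}, so that
the room is lost once the supplier is added to the ideal. A divisibility
argument with Chern polynomials allows this to be iterated with exact control
of $\st$. The inequality \eqref{intro-ineq}, in turn, rests on a quantitative
form of fullness.

The smallest counterexample has stable rank one and only three primitive
ideals, so the theorem of \cite{HRW} has no direct analogue for
non-Hausdorff spaces. We do not settle whether such examples exist with real
rank zero.

We fix notation in \S\ref{not-sec}, and in \S\ref{prelim-sec} we prove the
lemmas on stability and on Chern classes. The two main results are in
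\S\ref{main-sec}: Theorem~\ref{subadd} is the inequality \eqref{intro-ineq},
and Theorem~\ref{realize} is the realization theorem. In \S\ref{ex-sec} we
specialize to examples, and answer R\o rdam's questions in
Corollary~\ref{answers}. Finally, \S\ref{pos-sec} records what survives under
extra hypotheses, including the case of graph $C^*$-algebras.

\section{Notation and conventions}\label{not-sec}

\subsection{Conventions for $C^*$-algebras}
Ideals are closed and two-sided. We write $\M(A)$ for the multiplier algebra
of $A$, $\widetilde A$ for $A$ with a new unit adjoined, and $M_{k,l}(A)$ for
the $k\times l$ matrices over $A$. For $a\in A$, the diagonal matrix in
$M_k(A)$ with constant entry $a$ is $a\otimes1_k$. For projections,
$p\precsim q$ means that $p$ is Murray--von Neumann equivalent to a
subprojection of $q$.

\begin{definition}
The \emph{stability index} of a $C^*$-algebra $A$ is
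\[
\st(A):=\inf\{k\geq1: M_k(A)\text{ is stable}\}\in\{1,2,\dots,\infty\}.
\]
\end{definition}

The zero algebra counts as stable. Every ideal of $D\otimes\K$ has the form
$L\otimes\K$, so ideals and quotients of stable $C^*$-algebras are stable.
Thus $\st(I)\leq\st(A)$ and $\st(A/I)\leq\st(A)$ for every ideal $I$ of $A$.

We put $[n]:=\{1,\dots,n\}$. Given ideals $I_1,\dots,I_n$ and a nonempty
$S\subseteq[n]$, we put $I_S:=\sum_{i\in S}I_i$.

\subsection{Conventions for vector bundles}
Base spaces are compact connected manifolds, possibly points, and bundles
are complex and Hermitian. The trivial bundle of rank $r$ is $\theta^r$, and
$kF$ is the direct sum of $k$ copies of $F$. The $C^*$-algebra of continuous
endomorphisms of $F$ is $\End(F)$. Projections in $M_k(\End(F))$ correspond
to subbundles of $kF$, and $\precsim$ corresponds to embedding of bundles.

If $F$ is a bundle over $X$ and $G$ is a bundle over $Y$, then $F\boxplus G$
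is the direct sum of their pullbacks to $X\times Y$. Likewise
$F^{\boxplus r}$ is a bundle over $X^r$. We use the same notation for
endomorphisms.

Let $H(X)$ be the even rational cohomology of $X$, a commutative ring. If $F$
has rank $r$, we define
\[
\chi_F(t):=\sum_{j=0}^r c_j(F)\,t^{r-j}\in H(X)[t],\qquad
\ord(F):=\max\{d: t^d\text{ divides }\chi_F\}.
\]
The polynomial $\chi_F$ is monic, and $\ord(F)=0$ exactly when the top Chern
class of $F$ is nonzero. For the zero bundle, $\chi_F=1$. We use three
standard facts; see \cite[Chapter~17]{Hus}.

\begin{enumerate}
\item[(B1)] $\chi_{F\oplus G}=\chi_F\chi_G$. Hence
$\ord(F\oplus\theta^s)=\ord(F)+s$, and $\ord(F)\geq s$ whenever $\theta^s$
embeds in $F$.
\item[(B2)] $\ord(F\boxplus G)=\ord(F)+\ord(G)$. Indeed, by the K\"unneth
theorem the product of the lowest nonzero coefficients of $\chi_F$ and
$\chi_G$ is nonzero in $H(X\times Y)$.
\item[(B3)] Let $V\neq0$ be a bundle over $X$, let $q:\mathbb P(V)\to X$ be
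the bundle of lines in $V$, and let $L$ be the dual of the tautological line
bundle. Then $\theta^1$ embeds in $q^*V\otimes L$. Substituting $c_1(L)$ for
$t$ gives an isomorphism $H(X)[t]/(\chi_V)\cong H(\mathbb P(V))$. For every
bundle $F$ over $X$, the top Chern class of $q^*F\otimes L$ is
$\chi_F(c_1(L))$.
\end{enumerate}

\section{Preliminary results}\label{prelim-sec}

We first put the criterion of Hjelmborg and R\o rdam into the forms that we
need.

\begin{lemma}\label{criterion}
For a separable $C^*$-algebra $D$ and $k\geq1$, the following conditions are
equivalent.
\begin{enumerate}
\item[(i)] $M_k(D)$ is stable.
\item[(ii)] For every $N\geq1$ there are isometries $t_j\in M_{k,N}(\M(D))$
such that $\|yt_j\|\to0$ for every matrix $y$ over $D$ with $k$ columns.
\item[(iii)] For every positive $a\in M_k(D)$ and every $\ep>0$ there is
$x\in M_k(D)$ with $\|x^*x-a\|<\ep$ and $\|ax\|<\ep$.
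\end{enumerate}
Consequently $M_k(D)$ is stable for every $k\geq\st(D)$.
\end{lemma}

\begin{proof}
Assume (i). Then $M_k(\M(D))$ contains isometries $r_1,r_2,\dots$ with
orthogonal ranges such that $\sum r_jr_j^*=1$ strictly. Hence $\|yr_j\|\to0$
for every matrix $y$ over $D$ with $k$ columns. If $\xi_j$ is the first
column of $r_j$, then $t_j:=(\xi_{j+1},\dots,\xi_{j+N})$ satisfies (ii).

Given (ii), take $N=k$ and $x:=t_ja^{1/2}$ for large $j$ to obtain (iii).
Condition (iii) provides $x$ for which both $\|x^*x-a\|$ and
$\|(x^*x)(xx^*)\|$ are arbitrarily small. By \cite[Theorem~2.1]{HR}, the
existence of such $x$ for every positive $a$ implies stability.

For the last statement, add zero rows to the isometries in (ii).
\end{proof}

The next lemma is due to Hjelmborg and R\o rdam, and is the test for
stability used in \cite[Lemma~3.8]{ET}.

\begin{lemma}[{\cite[Theorem~3.3]{HR}, \cite[Lemma~2.1]{Hj}}]\label{proj-criterion}
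Suppose that $p_0\leq p_1\leq\cdots$ is an approximate unit of projections in
a $C^*$-algebra $D$. Then $D$ is stable if and only if for each $j$ there is
$j'>j$ with $p_j\precsim p_{j'}-p_j$.
\end{lemma}

The following is our quantitative form of fullness. It says that in $k+l$
copies of $A$, the complement of any finite set of elements has room for the
whole ideal.

\begin{lemma}\label{fullness}
Let $I$ be an ideal in a separable $C^*$-algebra $A$, suppose that $M_k(I)$
and $M_l(A/I)$ are stable, and put $n:=k+l$. Let $b\in M_n(I)$ be a positive
contraction, let $y$ be a matrix over $A$ with $n$ columns, and let $\ep>0$.
Then there is $z\in M_n(I)$ with $\|z^*z-b\|<\ep$ and $\|yz\|<\ep$.
\end{lemma}

\begin{proof}
Let $\pi:\widetilde A\to\widetilde{A/I}$ be the quotient map, applied
entrywise to matrices. Write $y=(y'\ \ y'')$, where $y'$ has $k$ columns and
$y''$ has $l$ columns. Choose a positive contraction $u$ from an approximate
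unit of $A/I$ so that
\[
\|\pi(y')((1-u)^{1/2}\otimes1_k)\|<\ep/4.
\]
By Lemma~\ref{criterion} there is an isometry $t\in M_{l,k}(\M(A/I))$ with
$\|\pi(y'')t\|<\ep/4$. The matrix
\[
v:=\begin{pmatrix}(1-u)^{1/2}\otimes1_k\\ t\,(u^{1/2}\otimes1_k)\end{pmatrix}
\in M_{n,k}(\widetilde{A/I})
\]
satisfies $v^*v=1_k$ and $\|\pi(y)v\|<\ep/2$.

Let $w\in M_{n,k}(\widetilde A)$ be any lift of $v$. Then $d:=1_k-w^*w$ lies
in $M_k(I)$, and $yw=y_0+y_1$ where $y_0$ is a matrix over $I$ and
$\|y_1\|<\ep/2$. By Lemma~\ref{criterion}, now applied to $I$, there is an
isometry $t'\in M_{k,n}(\M(I))$ with $\|dt'\|<\ep$ and $\|y_0t'\|<\ep/2$. Put
$z:=w(t'b^{1/2})\in M_n(I)$. Then
\[
\|z^*z-b\|=\|b^{1/2}t'^*dt'b^{1/2}\|<\ep
\quad\text{and}\quad
\|yz\|\leq\|y_0t'\|+\|y_1\|<\ep. \qedhere
\]
\end{proof}

The last lemma of this section is the topological counterpart of
Lemma~\ref{fullness}. Passing to $\mathbb P(kV)$ turns an obstruction for $l$
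copies of a bundle into an obstruction for $k+l$ copies of its twist.

\begin{lemma}\label{chern}
Let $V=\theta^s\oplus U\oplus C$ be a bundle over $X$. Let $k\geq1$ and
$l\geq0$, and assume that $\ord(lC)<s$. Let $q:\mathbb P(kV)\to X$ and $L$ be
as in \textup{(B3)}. Then $\ord(m(q^*C\otimes L))=0$ for $0\leq m\leq k+l$.
\end{lemma}

\begin{proof}
Suppose not. By (B3) the polynomial $\chi_{kV}=\chi_V^k$ divides $\chi_C^m$,
and hence divides $\chi_C^{k+l}$. So for some $g\in H(X)[t]$ we have
\[
\chi_C^{k+l}=g\,t^{sk}\chi_U^k\chi_C^k .
\]
A monic polynomial is not a zero divisor, so we may cancel $\chi_C^k$. It
follows that $t^{sk}$ divides $\chi_C^l=\chi_{lC}$, contrary to
$\ord(lC)<s$.
\end{proof}

\section{Sums of ideals}\label{main-sec}

We begin with the upper bound.

\begin{theorem}\label{subadd}
If $I$ and $J$ are ideals in a separable $C^*$-algebra $A$, then
\[
\st(A)\leq\st(I)+\st(A/I)\qquad\text{and}\qquad \st(I+J)\leq\st(I)+\st(J).
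\]
\end{theorem}

\begin{proof}
The second inequality follows from the first, because $(I+J)/I$ is a quotient
of $J$. For the first, we may assume that $k:=\st(I)$ and $l:=\st(A/I)$ are
finite. Put $n:=k+l$ and let $\pi$ be the quotient map. We verify condition
(iii) of Lemma~\ref{criterion} for a positive contraction $a\in M_n(A)$ and
$\ep>0$.

Since $M_n(A/I)$ is stable, there is an isometry $t\in M_n(\M(A/I))$ with
$\|\pi(a)t\|<\ep$. Lift $t\pi(a)^{1/2}$ to $x_0\in M_n(A)$. Then
$x_0^*x_0-a\in M_n(I)$ and $\|\pi(ax_0)\|<\ep$. Let $h$ run through an
approximate unit of $M_n(I)$ that is quasicentral in $M_n(A)$, and put
\[
x_1:=x_0(1-h)^{1/2},\qquad b:=h^{1/2}ah^{1/2}\in M_n(I).
\]
Then $\limsup\|ax_1\|\leq\|\pi(ax_0)\|<\ep$. Moreover $x_1^*x_1+b-a$ is the
sum of
\[
(1-h)^{1/2}(x_0^*x_0-a)(1-h)^{1/2}
\]
and
\[
(1-h)^{1/2}a(1-h)^{1/2}+h^{1/2}ah^{1/2}-a,
\]
both of which tend to zero. Fix $h$ with $\|ax_1\|<\ep$ and
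$\|x_1^*x_1+b-a\|<\ep$.

Apply Lemma~\ref{fullness} to $b$ and to the $2n\times n$ matrix obtained by
stacking $a$ and $x_1^*$. We get $z\in M_n(I)$ for which $\|z^*z-b\|$,
$\|az\|$, and $\|x_1^*z\|$ are all less than $\ep$. The element $x:=x_1+z$
then satisfies $\|ax\|<2\ep$ and $\|x^*x-a\|<4\ep$.
\end{proof}

\begin{definition}\label{admissible}
A function $f$ from the nonempty subsets of $[n]$ to the positive integers is
\emph{admissible} if
\[
f(S)\leq f(S\cup T)\leq f(S)+f(T)
\]
for all nonempty $S,T\subseteq[n]$.
\end{definition}

Fix an admissible $f$. We shall construct an inductive limit
$A=\varinjlim A_j$ that realizes it. Each stage has the form
\[
A_j=\bigoplus_{\emptyset\neq Z\subseteq[n]}\End(V_Z),
\]
where $V_Z$ is a bundle over a space $X_Z$. We suppress the dependence of
these data on $j$ when possible, and we write $a_Z$ for the components of
$a\in A_j$. At stage $0$, every $X_Z$ is a point and $V_Z=\theta^1$. It is
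convenient to agree that, at all stages, $X_\emptyset$ is a point,
$V_\emptyset=\theta^1$, and $a_\emptyset=0$. The connecting maps
$\varphi:A_j\to A_{j+1}$ are of two kinds. Primes denote the data at stage
$j+1$.

\begin{definition}\label{copying}
Let $S\subseteq[n]$ be nonempty. A \emph{copying step in direction $S$}
leaves the summands with $Z\cap S=\emptyset$ unchanged. If
$Z\cap S\neq\emptyset$, put
\[
T:=Z\setminus S,\qquad k:=f(Z\cap S),\qquad P:=\mathbb P(kV_T),\qquad
W:=q^*V_T\otimes L,
\]
with $q$ and $L$ as in (B3). Choose $r\geq1$ so that $f(S)V_Z$ embeds in
$\theta^r$, and define
\[
X_Z':=X_Z\times P^r,\qquad V_Z':=V_Z\boxplus W^{\boxplus r},\qquad
\varphi(a)_Z:=a_Z\boxplus(q^*a_T\otimes1_L)^{\boxplus r}.
\]
\end{definition}

Call $Z$ \emph{elementary} if it is a singleton and $f(Z)=1$. For such $Z$,
a copying step that changes the summand has $T=\emptyset$ and $k=1$. So $X_Z$
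stays a point, and the map on this summand is a corner embedding of matrix
algebras.

\begin{definition}\label{mixing}
A \emph{mixing step} leaves the elementary summands unchanged. For every
other $Z$, choose a point $x_Z\in X_Z$ and an integer $r>f(Z)\rank V_Z$, and
define
\[
X_Z':=X_Z^r,\qquad V_Z':=V_Z^{\boxplus r}\oplus V_Z(x_Z),\qquad
\varphi(a)_Z:=a_Z^{\boxplus r}\oplus a_Z(x_Z).
\]
Here $V_Z(x_Z)$ is the trivial bundle whose fiber is the fiber of $V_Z$ at
$x_Z$.
\end{definition}

In either kind of step there is a surjection $\rho:X_Z'\to X_Z$, the
projection onto the first factor, such that $\rho^*a_Z$ is a direct summand
of $\varphi(a)_Z$. In particular $\varphi$ is injective, and we regard the
$A_j$ as subalgebras of $A$. We require that every nonempty $S$ be the
direction of infinitely many copying steps. For now, mixing steps are
optional.

The component $\varphi(a)_Z$ depends only on the $a_T$ with $T\subseteq Z$.
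Hence, if $\U$ is a family of nonempty subsets of $[n]$ that is closed under
taking supersets, the summands indexed by $\U$ form a compatible sequence of
ideals. We denote the limit ideal by $A(\U)$, and define
$I_i:=A(\{Z:i\in Z\})$. Then
\[
I_S=A(\{Z:Z\cap S\neq\emptyset\})\qquad\text{and}\qquad I_{[n]}=A.
\]

Let $g_Z$ be the unit of the $Z$-summand of $A_0$, and let $e:=\sum_Zg_Z$. At
every stage, $g_Z$ has nonzero components only at supersets of $Z$. At a
given stage, let $G_Z\subseteq V_Z$ be the range of $(g_Z)_Z$, and let $C_Z$
be the orthogonal complement of the range of $e_Z$. Thus
$V_Z=G_Z\oplus U_Z\oplus C_Z$ for some bundle $U_Z$. We also put
$C_\emptyset:=V_\emptyset$.

\begin{lemma}\label{invariant}
At every stage and for every nonempty $Z$, the bundle $G_Z$ is trivial of
some rank $s_Z\geq1$, and
\begin{equation}\label{inv-eq}
\ord\big((f(Z)-1)C_Z\big)<s_Z.
\end{equation}
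\end{lemma}

\begin{proof}
At stage $0$ we have $s_Z=1$ and $C_Z=0$. Assume the statement at some stage,
let $Z$ index a summand that is changed by the next step, and put
$m:=f(Z)-1$.

\smallskip
\noindent\textsc{Case I:} The step is a copying step.
Use the notation of Definition~\ref{copying}. Since $T$ is a proper subset of
$Z$, we have $(g_Z)_T=0$. Hence $G_Z'=\rho^*G_Z$ and $s_Z'=s_Z$. Also
\[
C_Z'=C_Z\boxplus(q^*C_T\otimes L)^{\boxplus r}.
\]
By (B2) it suffices to prove that $\ord(m(q^*C_T\otimes L))=0$.

If $T=\emptyset$, then $k=f(Z)=m+1$ and $P=\C P^m$. The bundle in question is
$mL$, whose top Chern class $c_1(L)^m$ is nonzero. If $T\neq\emptyset$, then
admissibility gives
\[
m\leq f(Z\cap S)+f(T)-1=k+(f(T)-1).
\]
So Lemma~\ref{chern} applies to $V_T$ with $l=f(T)-1$, its hypothesis being
\eqref{inv-eq} for $T$.

\smallskip
\noindent\textsc{Case II:} The step is a mixing step.
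Now $G_Z'=G_Z^{\boxplus r}\oplus G_Z(x_Z)$ is trivial of rank $(r+1)s_Z$, and
$C_Z'=C_Z^{\boxplus r}\oplus C_Z(x_Z)$. By (B1), (B2), and the choice of $r$,
\[
\ord(mC_Z')=r\ord(mC_Z)+m\rank C_Z<r(s_Z-1)+r<s_Z'. \qedhere
\]
\end{proof}

\begin{proposition}\label{index}
For every nonempty $S\subseteq[n]$ we have $\st(I_S)=f(S)$.
\end{proposition}

\begin{proof}
Let $p_j\in A_j$ be the sum of the units of the summands with
$Z\cap S\neq\emptyset$. Then $(p_j)$ is an increasing approximate unit of
projections for $I_S$.

Suppose that $A_j\to A_{j+1}$ is a copying step in direction $S$, and let $Z$
meet $S$. Since $T=Z\setminus S$ is disjoint from $S$, we have $(p_j)_T=0$.
So at stage $j+1$ the $Z$-component of $p_j$ has range $\rho^*V_Z$, and the
$Z$-component of $p_{j+1}-p_j$ has range the pullback of $W^{\boxplus r}$. By
(B3), $\theta^1$ embeds in $kW$, and $k=f(Z\cap S)\leq f(S)$. Therefore
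$\theta^r$ embeds in $f(S)W^{\boxplus r}$. By the choice of $r$, the bundle
$f(S)\rho^*V_Z$ embeds in $\theta^r$. It follows that
\[
p_j\otimes1_{f(S)}\precsim(p_{j+1}-p_j)\otimes1_{f(S)}.
\]
This holds for infinitely many $j$, so $M_{f(S)}(I_S)$ is stable by
Lemma~\ref{proj-criterion}.

It remains to show that $M_m(I_S)$ is not stable when $m:=f(S)-1$ is
positive. If it were, Lemma~\ref{proj-criterion} would give
$p_0\otimes1_m\precsim(p_j-p_0)\otimes1_m$ for some $j$. A subequivalence of
projections in an inductive limit holds at a finite stage, so after
increasing $j$ we may assume that this relation holds in $M_m(A_j)$.

Consider the summand $Z=S$ at stage $j$. Only the $g_T$ with $T\subseteq S$
have a nonzero component there, and all such $T$ meet $S$. Hence
$(p_0)_S=e_S$. Thus the range of $(p_0)_S$ contains
$G_S\cong\theta^{s_S}$, and the range of $(p_j-p_0)_S$ is $C_S$. So
$\theta^{s_S}$ embeds in $mC_S$, and (B1) gives $\ord(mC_S)\geq s_S$. This
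contradicts Lemma~\ref{invariant}.
\end{proof}

\begin{lemma}\label{structure}
If no mixing steps are used, then $A$ is of type~I. With a suitable choice of
mixing steps, $A$ has stable rank one and a composition series of length
$2^n-1$ with simple subquotients.
\end{lemma}

\begin{proof}
List the nonempty subsets of $[n]$ in order of decreasing cardinality. The
initial segments of this list are closed under taking supersets, and so give
a composition series of $A$. The subquotient belonging to $Z$ is
\[
B_Z:=\varinjlim\End(V_{Z,j}),
\]
with the connecting maps obtained by restricting and compressing $\varphi$ to
the $Z$-summand. If $Z$ is elementary, then $B_Z\cong\K$. In general the
image of $g_Z$ is a full projection in $B_Z$, and the corresponding corner is
\[
D_Z:=\varinjlim\End(G_{Z,j})=\varinjlim M_{s_{Z,j}}(C(X_{Z,j})).
\]
The connecting maps of this system are $b\mapsto b\circ\rho$, except at
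mixing steps that change the summand, where they are
\[
b\mapsto\operatorname{diag}(b\circ\mathrm{pr}_1,\dots,b\circ\mathrm{pr}_r,b(x_Z)).
\]
By Brown's theorem \cite{Br}, $B_Z$ is stably isomorphic to $D_Z$. If there
are no mixing steps, then $D_Z$ is commutative, and it follows that $A$ is of
type~I.

For the second statement, assign in advance to each pair $(j,\nu)$ of
nonnegative integers its own mixing step, starting from some stage $j'\geq j$.
Leave infinitely many steps free for copying in each direction. Once stage
$j$ has been built, choose a dense sequence $(x_{Z,j,\nu})_\nu$ in each
$X_{Z,j}$. At the step assigned to $(j,\nu)$, choose $x_Z\in X_{Z,j'}$ to be
a preimage of $x_{Z,j,\nu}$ under the composite of the surjections $\rho$.

Let $Z$ be nonelementary. A nonzero ideal of $B_Z$ contains a nonzero element
$b$ of some $\End(V_{Z,j})$, and $b(x_{Z,j,\nu})\neq0$ for some $\nu$. After
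the step assigned to $(j,\nu)$, the image of $b$ is nonzero in every fiber.
It is therefore full at that stage and at all later stages. Hence $B_Z$ is
simple.

Thus $D_Z$ is a simple unital AH-algebra with diagonal connecting maps. Such
algebras have stable rank one by a theorem of Elliott, Ho, and Toms
\cite{EHT}. Stable rank one is invariant under stable isomorphism \cite{Ri},
so every $B_Z$ has stable rank one.

The spaces $X_{Z,j}$ are built from points by taking products and projective
bundles. Their integral cohomology is therefore free and concentrated in even
degrees, so $K^1(X_{Z,j})=0$ and $K_1(B_Z)=0$. An extension of two
$C^*$-algebras of stable rank one has stable rank one if its index map
vanishes \cite[Proposition~4]{LR}. Induction along the composition series now
shows that $A$ has stable rank one.
\end{proof}

\begin{theorem}\label{realize}
Let $f$ be a function from the nonempty subsets of $[n]$ to the positive
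integers. There is a separable $C^*$-algebra $A$ with ideals $I_1,\dots,I_n$
such that
\[
\st\Big(\sum_{i\in S}I_i\Big)=f(S)\qquad\text{for all nonempty }S\subseteq[n]
\]
if and only if $f$ is admissible.

Moreover, when $f$ is admissible one can take $A=I_1+\dots+I_n$ to be an
AH-algebra of either of the following kinds:
\begin{enumerate}
\item[(a)] $A$ is of type~I;
\item[(b)] $A$ has stable rank one and finitely many ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
Admissibility is necessary, because $I_S$ is an ideal in
$I_{S\cup T}=I_S+I_T$ and Theorem~\ref{subadd} applies to this sum.
Sufficiency is Proposition~\ref{index}. The last statement follows from
Lemma~\ref{structure}, since a $C^*$-algebra with a finite composition series
of simple subquotients has finitely many primitive ideals.
\end{proof}

\begin{remark}
For $n=1$, part (b) recovers R\o rdam's simple algebras of stable rank one
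with prescribed stability index \cite{R97}. The copying step with $k=1$ and
$X_T$ a point is close to the mechanism of his nonstable extension
\cite{R01}, and the mixing step is that of Villadsen \cite{Vil}.
\end{remark}

\section{Examples}\label{ex-sec}

The function $f(S)=|S|$ is admissible. We first consider it for $n=2$.

\begin{corollary}\label{answers}
There is a separable nuclear $C^*$-algebra $A$ with ideals $I_1$ and $I_2$
such that:
\begin{enumerate}
\item $I_1$ and $I_2$ are stable, but $A=I_1+I_2$ is not;
\item $A$ has no largest stable ideal;
\item there is a split exact sequence $0\to I_1\to A\to\K\to0$.
\end{enumerate}
One can take $A$ to be of type~I. Alternatively, one can arrange that $A$ has
stable rank one and that $I_1\cap I_2$, $I_1$, $I_2$ are its only nonzero
proper ideals.
\end{corollary}

\begin{proof}
Use the construction of \S\ref{main-sec} with $n=2$ and $f(S)=|S|$. Then (1)
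follows from Proposition~\ref{index}, and (2) follows from (1).

Both singletons are elementary. So with $N:=I_1\cap I_2=B_{\{1,2\}}$, we have
$A/N\cong\K\oplus\K$ and $A/I_1=I_2/N\cong\K$. The projection
$g:=g_{\{2\}}\in I_2$ has rank one in $I_2/N$. After a copying step in
direction $\{1\}$, its $\{1,2\}$-component is nonzero in every fiber, so $g$
is full in $I_2$. The extension
\begin{equation}\label{corner-ext}
0\to gNg\to gI_2g\to\C\to0
\end{equation}
is split by $1\mapsto g$. By \cite{Br} there is an isometry in
$\M(I_2\otimes\K)$ with range projection $g\otimes1$. Conjugation by it
identifies the stabilization of $0\to N\to I_2\to I_2/N\to0$ with the
stabilization of \eqref{corner-ext}. Since $I_2$ is stable, the former
extension is isomorphic to its own stabilization, and therefore splits. A
splitting $I_2/N\to I_2\subseteq A$ proves (3).

The type~I and stable rank one versions come from Lemma~\ref{structure}. In
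the latter, $N$ is simple. A nonzero ideal of $A$ contains a nonzero element
of some $A_j$. After copying steps in directions $\{1\}$ and $\{2\}$, this
element has a nonzero $\{1,2\}$-component. So every nonzero ideal meets $N$,
and hence contains it. The list of ideals now follows from
$A/N\cong\K\oplus\K$.
\end{proof}

\begin{example}\label{sharp}
For general $n$, the function $f(S)=|S|$ gives a sum $A^{(n)}$ of $n$ stable
ideals with $\st(A^{(n)})=n$. By Theorem~\ref{subadd}, no sum of $n$ stable
ideals in a separable $C^*$-algebra has larger index.

Write $n=k+l$ with $k,l\geq1$, and let $I:=I_{[k]}$, so that $\st(I)=k$. The
algebra $A^{(n)}/I$ is a quotient of $I_{[n]\setminus[k]}$, so its index is
at most $l$. Theorem~\ref{subadd} forces this index to equal $l$. Thus both
inequalities in Theorem~\ref{subadd} are sharp for all values of the indices.
\end{example}

\begin{example}
The direct sum $\bigoplus_{n\geq2}A^{(n)}$ is generated by its stable ideals,
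and it can be taken to be of type~I. It has quotients of arbitrarily large
index, so no matrix algebra over it is stable. Hence a separable
$C^*$-algebra need not have a largest ideal of finite stability index,
although such ideals are closed under finite sums.
\end{example}

\begin{example}
Let $\Delta$ be any simplicial complex with vertex set $[n]$. Put $f(S)=1$ if
$S$ is a face of $\Delta$, and $f(S)=2$ otherwise. This function is
admissible. So there are stable ideals $I_1,\dots,I_n$ such that $I_S$ is
stable exactly when $S$ is a face of $\Delta$. In particular, stability of
all proper subsums does not imply stability of the whole sum.
\end{example}

\section{Stability under additional hypotheses}\label{pos-sec}

We end with two positive consequences of Theorem~\ref{subadd}. The first is
the form that the local-to-global principle of \cite{HRW} takes for finite
primitive ideal spaces.

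\begin{proposition}
Let $A$ be a separable $C^*$-algebra with finitely many ideals, all of whose
simple subquotients are stable. If every chain of primitive ideals of $A$ has
at most $d$ members, then $M_d(A)$ is stable. For $d\geq2$, one cannot
replace $M_d$ by $M_{d-1}$.
\end{proposition}

\begin{proof}
Let $N$ be the sum of the minimal nonzero ideals of $A$. It is a finite direct
sum of simple stable algebras, and so is stable. It corresponds to the set of
open points of the primitive ideal space, and these are the minimal primitive
ideals. If $d=1$, then $A=N$. Otherwise, chains of primitive ideals of $A/N$
have at most $d-1$ members, and the first statement follows by induction from
Theorem~\ref{subadd}.

For the second statement, take the version of $A^{(d)}$ in
Example~\ref{sharp} that has finitely many ideals. Each simple subquotient
$B_Z$ is a subquotient of some $I_i$, and so is stable. Filtering by the
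cardinality of $Z$ gives $d$ layers, each a direct sum of simple algebras. A
chain of primitive ideals has at most one member in each layer. On the other
hand, $\st(A^{(d)})=d$.
\end{proof}

The second consequence explains why our examples have no analogue among the
algebras of \cite{ET}. It is essentially due to Kucerovsky and Ng. Recall
that a separable stable $C^*$-algebra $B$ has the \emph{corona factorization
property} if every norm-full projection in $\M(B)$ is equivalent to $1$. In
that case, a full hereditary subalgebra $D\subseteq B$ is stable as soon as
some $M_k(D)$ is stable \cite{KN}.

\begin{proposition}
Let $A$ be a separable $C^*$-algebra such that $I\otimes\K$ has the corona
factorization property for every ideal $I$. Then $A$ has a largest stable
ideal. This applies to the $C^*$-algebra of every countable graph.
\end{proposition}

\begin{proof}
If $I$ and $J$ are stable ideals, then $M_2(I+J)$ is stable by
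Theorem~\ref{subadd}. Hence $I+J$ is stable by the result just quoted. The
stable ideals therefore form a directed family, and the closure of their
union is stable by Lemma~\ref{criterion}(iii).

Graph $C^*$-algebras have nuclear dimension at most two by \cite{EFS}. Finite
nuclear dimension passes to ideals and stabilizations \cite{WZ}, and it
implies the corona factorization property \cite{Rob,OPR}.
\end{proof}

\end{document}
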